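\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Rreg}{\mathcal{R}}
\newcommand{\Rsup}{\mathcal{R}_{\mathrm{sup}}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\orth}{\mathbb{R}_+^L}

\title{Quantum Symmetrical Multilevel Diversity Coding:\\ The Rate Region for Any Number of Shares and the Limits of Superposition Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate region is determined for the problem of encoding several quantum messages into $L$ shares of arbitrary sizes, so that any $\alpha$ shares return the messages of levels $1,\dots,\alpha$. Superposition coding, in which each message has its own quantum MDS code, is shown to be optimal for every $L$. This is the quantum counterpart of the theorem of Yeung and Zhang on symmetrical multilevel diversity coding. For equal shares it yields a Singleton bound for unequal erasure protection, which can exceed the ordinary quantum Singleton bound by a factor of order $\log L$. The converse allows arbitrary encoding channels and vanishing error, and rests on a new entropy inequality for messages whose privacy and recovery thresholds form nested intervals. The same inequality gives the rate regions of quantum multi-secret sharing with nested ramps and of the multilevel problem with free entanglement. Moreover, when every level carries both a classical and a quantum message, the minimum sum rate and the minimum common share size are obtained, and superposition coding attains both. It attains the entire classical--quantum rate region if and only if $L\le 3$.
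\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The problem of protecting several quantum messages against different numbers of erasures is considered. The messages are encoded jointly into $L$ shares. A decoder is handed an arbitrary subset of the shares, and the more shares it holds, the more messages it must return. The question is how large the shares have to be.

For classical messages this is symmetrical multilevel diversity coding (SMDC), also known as priority encoding transmission. The obvious scheme gives each message its own MDS code and is called superposition coding. Albanese \emph{et al.} \cite{albanese} proved it optimal for equal shares. Roche, Yeung and Hau \cite{ryh} found the minimum sum rate for every $L$ and the whole rate region for $L=3$. The rate region for every $L$ was then obtained by Yeung and Zhang \cite{yz}, through a family of subset entropy inequalities that generalize Han's. Jiang, Marukala and Liu \cite{jml} later explained these inequalities by means of fractional covers, and used them for SMDC with an all-access encoder and with secrecy.

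For quantum messages the known results concern a single level of protection. A message that can be recovered from any $\alpha$ of $L$ equal shares occupies at most $2\alpha-L$ shares. This is the quantum Singleton bound \cite{kl,rains}, whose entropic proof is due to Cerf and Cleve \cite{cc}. Grassl, Huber and Winter \cite{ghw} extended the entropic method to entanglement-assisted codes. Mamindlapally and Winter \cite{mw} determined the trade-off among classical information, quantum information and entanglement, and a recent account of the entanglement-assisted classical case is \cite{yao}. In these works all the information is protected against the same number of erasures. We know of no earlier characterization for several levels. Applying the single-level bound at each level in turn leaves a gap of order $\log L$, as Example~\ref{Ex:harmonic} shows.

The classical converse does not carry over. It moves from sets of $\alpha$ shares to sets of $\alpha+1$ shares by Han's inequality. The quantity that bounds a quantum message of level $\alpha$ is instead the entropy of $2\alpha-L$ shares \emph{conditioned on} $L-\alpha$ others. From one level to the next the first set grows while the conditioning set shrinks, and the analog of Han's inequality for this move is false (Remark~\ref{Rem:han}).

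\subsection{Main Contributions}

Our main result, Theorem~\ref{Th:main}, is the rate region for quantum messages, for every $L$ and shares of arbitrary sizes. It states that a quantum message of level $\alpha$ costs exactly as much as a classical message of level $2\alpha-L$ costs in classical SMDC. For equal shares of size $R$ and messages of rates $k_\alpha$, the condition is
\begin{equation}
\label{Eq:headline}
\sum_{\alpha>L/2}\frac{k_\alpha}{2\alpha-L}\le R .
\end{equation}
The converse follows from Lemma~\ref{Lem:nested}. That lemma uses the chain of optimal fractional packings of \cite{yz,jml}. What is new is the quantity that is carried along the chain, which has two free collections of messages in it. They allow the conditioning set to change from one level to the next.

We then let every level carry a classical message as well. Theorem~\ref{Th:hybrid} gives the minimum sum rate and the minimum common share size for every $L$. It extends the unassisted trade-off of \cite{mw} to any number of levels and contains the sum-rate theorem of \cite{albanese,ryh}. For unequal shares the picture changes. Theorem~\ref{Th:dichotomy} shows that superposition coding is optimal for $L\le3$ and suboptimal for every $L\ge4$. We do not determine the classical--quantum region for unequal shares when $L\ge 4$.

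The paper is organized as follows. Section~\ref{Sec:Model} contains the model and two preliminary lemmas. The rate region for quantum messages is established in Section~\ref{Sec:Quantum}. Classical and quantum messages are treated together in Section~\ref{Sec:Hybrid} for equal shares and in Section~\ref{Sec:Unequal} for unequal shares. Section~\ref{Sec:Conc} concludes.

\section{System Model and Preliminaries}
\label{Sec:Model}

\subsection{System Model}

Logarithms are to base two, all systems are finite dimensional, and $[1:L]=\{1,\dots,L\}$. For each \emph{level} $\alpha\in[1:L]$ there is a uniformly distributed classical message $M_\alpha$ and a quantum message $S_\alpha$. The latter is maximally entangled with a reference system $A_\alpha$ of the same dimension. All the $M_\alpha$ and all the pairs $S_\alpha A_\alpha$ are independent. We call the $M_\alpha$ and the $A_\alpha$ the \emph{message systems}.

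A code consists of an encoder and a family of decoders. The encoder is an arbitrary quantum channel that maps $S_1,\dots,S_L$ and a copy of $M_1,\dots,M_L$ to shares $Q_1,\dots,Q_L$. For each nonempty $U\subseteq[1:L]$, a decoder acts on $Q_U=(Q_i:i\in U)$ and outputs $\hat M_\alpha$ and $\hat S_\alpha$ for all $\alpha\le|U|$. In the ideal state of $(M_\alpha,\hat M_\alpha,A_\alpha,\hat S_\alpha)_{\alpha\le|U|}$, each $\hat M_\alpha$ equals $M_\alpha$ and each $\hat S_\alpha A_\alpha$ is in the original state of $S_\alpha A_\alpha$. The \emph{error} of the code is the largest, over $U$, of the trace distance between the actual state and the ideal one.

Fix $c,k\in\orth$. A vector $R\in\orth$ is \emph{achievable} if there is a sequence of codes, indexed by integers $n\to\infty$, whose error tends to zero and for which
\[
\tfrac1n\log|M_\alpha|\to c_\alpha,\qquad \tfrac1n\log|A_\alpha|\to k_\alpha,\qquad \limsup\tfrac1n\log|Q_i|\le R_i .
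\]
Here $|\cdot|$ denotes dimension. The \emph{rate region} $\Rreg(c,k)$ is the set of achievable $R$.

For $r\in\orth$ write $r(B)=\sum_{i\in B}r_i$, and for $w\in[1:L]$ let
\[
\Pw_w=\{r\in\orth:\ r(B)\ge1\text{ for all }B\subseteq[1:L]\text{ with }|B|=w\}.
\]
The \emph{superposition region} is the Minkowski sum
\begin{equation}
\label{Eq:sup}
\Rsup(c,k)=\orth+\sum_{\alpha=1}^Lc_\alpha\Pw_\alpha+\sum_{\alpha>L/2}k_\alpha\Pw_{2\alpha-L}.
\end{equation}

\subsection{The Entropies of a Code}

Let $h$ be a real function on collections of systems, with $h(\emptyset)=0$. Juxtaposition denotes union. For disjoint collections we write $h(V|Z)=h(VZ)-h(Z)$ and $I(V;V'|Z)=h(V|Z)-h(V|V'Z)$. The following lemma removes all error terms from the converse proofs.

\begin{lemma}
\label{Lem:h}
If $R\in\Rreg(c,k)$, there is a function $h$ on the collections of shares and message systems with these properties.
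\begin{enumerate}
\item Every conditional mutual information is nonnegative, and $|h(Q_i|Z)|\le R_i$.
\item If $M$ is a collection of classical messages, then $h(V|M)\ge0$ and $I(V;V'|ZM)\le2h(V|M)$.
\item $h$ is additive on the message systems, with $h(M_\alpha)=c_\alpha$ and $h(A_\alpha)=k_\alpha$.
\item In each line below, let $Z$ be any collection of message systems other than the one displayed. Then
\begin{align}
I(M_\alpha;Q_UZ)&=c_\alpha &&\text{if }|U|\ge\alpha,\label{Eq:decM}\\
I(A_\alpha;Q_UZ)&=2k_\alpha &&\text{if }|U|\ge\alpha,\label{Eq:decA}\\
I(A_\alpha;Q_UZ)&=0 &&\text{if }|U|\le L-\alpha.\label{Eq:privA}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
The function is a limit of normalized von Neumann entropies. The details are in Appendix~\ref{App:h}.
\end{proof}

If $\alpha\le L/2$, a set of size $\alpha$ satisfies both \eqref{Eq:decA} and \eqref{Eq:privA}, so $k_\alpha=0$. Unless stated otherwise, we therefore assume that $k_\alpha=0$ for $\alpha\le L/2$ and omit these $A_\alpha$. We write $M_{\le\alpha}$ and $A_{\le\alpha}$ for the message systems of levels at most $\alpha$.

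\subsection{Weights and Random Subsets}

For $\lambda\in\orth$ with entries $\lambda_{(1)}\ge\dots\ge\lambda_{(L)}$ in decreasing order, the coefficients of Yeung and Zhang \cite{yz} are
\begin{equation}
\label{Eq:f}
f_w=f_w(\lambda)=\min_{0\le l<w}\ \frac{1}{w-l}\sum_{i>l}\lambda_{(i)},\qquad w\in[1:L].
\end{equation}
When all $\lambda_i>0$, put
\[
\ell_i^{(w)}=\max(\lambda_i,f_w),
\]
and call $B\subseteq[1:L]$ \emph{$w$-admissible} if $|B|=w$ and $B$ contains every $i$ with $\lambda_i\ge f_w$.

\begin{lemma}
\label{Lem:weights}
Let all $\lambda_i>0$.
\begin{enumerate}
\item $f_1\ge\dots\ge f_L=\min_i\lambda_i$, and $\min_{r\in\Pw_w}\lambda\cdot r\le f_w$.
\item Let $w\ge2$, let $B$ be $w$-admissible, and put $\theta=f_w/f_{w-1}$ and $\rho_i=\ell_i^{(w)}/\ell_i^{(w-1)}$. Then $\theta\le\rho_i\le1$, and there is a random element $x\in B$ with $\Pr(x=i)=1-\rho_i$ for $i\in B$. The set $B\setminus\{x\}$ is $(w-1)$-admissible with probability one.
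\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{App:weights}. The second part is a probabilistic form of the chain of packings in \cite{yz,jml}. The rule for removing $x$ is Till\'e's elimination procedure \cite{tille}.
\end{proof}

\section{An Achievable Region and Its Converse: Quantum Messages}
\label{Sec:Quantum}

We first record the inner bound, which holds with classical messages present.

\begin{theorem}
\label{Th:inner}
$\Rsup(c,k)\subseteq\Rreg(c,k)$.
\end{theorem}
\begin{proof}
The messages are encoded separately, so it suffices to treat one of them. Let $w=\alpha$ if it is classical and $w=2\alpha-L$ if it is quantum. Suppose first that share $i$ offers an integer number $r_i$ of $q$-dimensional symbols. Let $\tau$ be the $w$-th smallest $r_i$, and let $\sigma$ be the sum of the $w$ smallest. Use only $\min(r_i,\tau)$ symbols of share $i$. This gives $m=\sigma+(L-w)\tau$ symbols in all, and a decoder with $\alpha$ shares misses at most $e=(L-\alpha)\tau$ of them.

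For a prime power $q\ge m$ there are an $[m,m-e]_q$ Reed--Solomon code and, if $2e\le m$, an $[[m,m-2e]]_q$ quantum Reed--Solomon code \cite{gbr}. Both correct $e$ erasures. In the classical case $m-e=\sigma$, and in the quantum case $m-2e=\sigma$. So a message of $\sigma$ symbols is delivered without error. For a real vector $r$, apply this to $\lfloor Nr_i\rfloor$, with the same $q=2^s$ for all messages and $n=Ns$, and let $N\to\infty$. If $r\in\kappa\Pw_w$, the limiting message rate is at least $\kappa$.
\end{proof}

\begin{theorem}
\label{Th:main}
For every $L$, the rate region for quantum messages is $\Rreg(0,k)=\Rsup(0,k)$. It is the set of $R\in\orth$ that satisfy
\begin{equation}
\label{Eq:main}
\sum_{i=1}^L\lambda_iR_i\ \ge\ \sum_{\alpha>L/2}f_{2\alpha-L}(\lambda)\,k_\alpha\qquad\text{for all }\lambda\in\orth .
\end{equation}
\end{theorem}

Before proving the theorem we give an example and explain the difficulty.

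\begin{example}
\label{Ex:three}
For $L=3$ the region is given by $R_i\ge k_2$ for $i=1,2,3$, and $R_1+R_2+R_3\ge3k_2+k_3$. Thus the three-qutrit erasure code has no room for a second quantum message, even one that is needed only when nothing is erased.
\end{example}

\begin{remark}[Why Han's inequality does not apply]
\label{Rem:han}
Reveal the shares one at a time in random order. By \eqref{Eq:decA} and \eqref{Eq:privA}, all the information about $A_\alpha$ arrives during the \emph{window} of steps $L-\alpha+1,\dots,\alpha$. In classical SMDC the windows are $1,\dots,\alpha$, and the average entropy increment over a window decreases as the window grows. For centered windows it need not. If a qubit is encoded by $|x\rangle\mapsto|xxx\rangle$, the increments are $1,0,0$. Their average is $0$ over the window $\{2\}$ and $1/3$ over the window $\{1,2,3\}$.
\end{remark}

\subsection{An entropy inequality for nested windows}

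Consider integers $z_1\ge\dots\ge z_L=0$ with $z_{w-1}-z_w\in\{0,1\}$, and put $t_w=z_w+w$. The intervals $(z_w,t_w]$ are nested, and each is obtained from the next by removing its left or its right end. Let $h$ be any function whose conditional mutual informations are nonnegative. Let $G_1,\dots,G_L$ be disjoint, possibly empty, collections of message systems, and write $G_{<w}=G_1\cdots G_{w-1}$. Assume that there are numbers $\kappa_w$ such that, for every collection $Z$ of message systems disjoint from $G_w$,
\begin{equation}
\label{Eq:hyp}
I(G_w;Q_UZ)=\begin{cases}0&\text{if }|U|\le z_w,\\ \kappa_w&\text{if }|U|\ge t_w.\end{cases}
\end{equation}
It follows that, for disjoint $E$ and $B$,
\begin{equation}
\label{Eq:window}
I(G_w;Q_B|Q_EZ)=\kappa_w\qquad\text{if }|E|=z_w\text{ and }|B|=w .
\end{equation}

\begin{lemma}
\label{Lem:nested}
Assume \eqref{Eq:hyp}, and let all $\lambda_i>0$. Let $B$ be $w$-admissible, and let $E$ be disjoint from $B$ with $|E|=z_w$. Let $X$ and $Y$ be collections of message systems, disjoint from each other and from $G_{<w}$. For $i\in B$ put
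\[
a_i=h(Q_i|Q_EX),\qquad b_i=h(Q_i|Q_{(E\cup B)\setminus\{i\}}XYG_{<w}).
\]
Then
\begin{equation}
\label{Eq:nested}
\sum_{i\in B}\ell_i^{(w)}(a_i-b_i)\ \ge\ \sum_{v<w}f_v\kappa_v+f_w\,I(Y;Q_B|Q_EXG_{<w}).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $w$. If $w=1$ and $B=\{i\}$, then $a_i-b_i=I(Y;Q_i|Q_EX)\ge0$ and $\ell_i^{(1)}\ge f_1$, which gives \eqref{Eq:nested}.

Let $w\ge2$ and $\Gamma=\sum_{v<w}f_v\kappa_v$. Draw $x\in B$ as in Lemma~\ref{Lem:weights} and put $B'=B\setminus\{x\}$. Put $E'=E\cup\{x\}$ if $z_{w-1}=z_w+1$, and $E'=E$ if $z_{w-1}=z_w$. In both cases $|E'|=z_{w-1}$, so the induction hypothesis applies to $(B',E')$. We apply it twice, with different choices of the two free collections. Throughout, we use that conditioning does not increase $h$. Let
\[
J=I(Y;Q_{B'}|Q_{E'}XG_{<w}).
\]

\emph{First application.} Take the collections $(X,\,YG_{w-1})$. By the chain rule and \eqref{Eq:window}, the mutual information on the right of \eqref{Eq:nested} becomes $\kappa_{w-1}+J$. Since $E\subseteq E'$ and $E'\cup B'\subseteq E\cup B$, we obtain
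\begin{equation}
\label{Eq:first}
\sum_{i\in B'}\ell_i^{(w-1)}(a_i-b_i)\ \ge\ \Gamma+f_{w-1}J .
\end{equation}

\emph{Second application.} We find numbers $\delta_i\ge0$, $i\in B$, that do not depend on $x$ and satisfy
\begin{align}
\sum_{i\in B'}\ell_i^{(w-1)}(a_i-b_i-\delta_i)&\ge\Gamma,\label{Eq:second}\\
I(Y;Q_B|Q_EXG_{<w})&=J+\delta_x .\label{Eq:split}
\end{align}

Suppose that $z_{w-1}=z_w+1$. Let $\delta_i=I(Y;Q_i|Q_EX)$, so that $a_i-\delta_i=h(Q_i|Q_EXY)$. The induction hypothesis with the collections $(XY,\,G_{w-1})$, together with \eqref{Eq:window}, gives \eqref{Eq:second}. By the chain rule,
\[
I(Y;Q_B|Q_EXG_{<w})=I(Y;Q_x|Q_EXG_{<w})+J .
\]
Now $|E\cup\{x\}|=z_{w-1}\le z_v$ for all $v<w$. Hence \eqref{Eq:hyp} and the chain rule give $I(G_{<w};Q_EQ_xXY)=0$. We may therefore drop $G_{<w}$ from the first term on the right, which proves \eqref{Eq:split}.

Suppose instead that $z_{w-1}=z_w$. Let $\delta_i=I(Y;Q_i|Q_{(E\cup B)\setminus\{i\}}XG_{<w})$, so that $b_i+\delta_i=h(Q_i|Q_{(E\cup B)\setminus\{i\}}XG_{<w})$. The induction hypothesis with the collections $(X,\,G_{w-1})$, together with \eqref{Eq:window}, gives \eqref{Eq:second}. Equation \eqref{Eq:split} is the chain rule with $Q_x$ taken last.

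\emph{Combination.} Add $\theta$ times \eqref{Eq:first} to $1-\theta$ times \eqref{Eq:second}, and take the expectation over $x$. Since $\Pr(i\in B')\,\ell_i^{(w-1)}=\rho_i\ell_i^{(w-1)}=\ell_i^{(w)}$ and $\theta f_{w-1}=f_w$, we get
\begin{align}
\sum_{i\in B}\ell_i^{(w)}(a_i-b_i)
&\ge\Gamma+f_w\,\mathbb{E}J+\sum_{i\in B}\ell_i^{(w)}(1-\theta)\,\delta_i\nonumber\\
&\ge\Gamma+f_w\,\mathbb{E}J+f_w\sum_{i\in B}(1-\rho_i)\,\delta_i\label{Eq:comb1}\\
&=\Gamma+f_w\,I(Y;Q_B|Q_EXG_{<w}),\label{Eq:comb2}
\end{align}
where \eqref{Eq:comb1} holds because $\ell_i^{(w)}\ge f_w$ and $\rho_i\ge\theta$, and \eqref{Eq:comb2} is the expectation of \eqref{Eq:split}.
\end{proof}

Take $w=L$, $B=[1:L]$, $E=X=\emptyset$ and $Y=G_L$. Then $\ell_i^{(L)}=\lambda_i$. If $|h(Q_i|Z)|\le R_i$ for all $Z$, then $a_i-b_i\le2R_i$, and \eqref{Eq:nested} and \eqref{Eq:window} give
\begin{equation}
\label{Eq:master}
2\sum_{i=1}^L\lambda_iR_i\ \ge\ \sum_{w=1}^Lf_w(\lambda)\,\kappa_w .
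\end{equation}
By continuity this holds for all $\lambda\in\orth$. Moreover, \eqref{Eq:master} implies
\begin{equation}
\label{Eq:member}
R\in\orth+\sum_{w=1}^L\frac{\kappa_w}{2}\,\Pw_w .
\end{equation}
Indeed, the set in \eqref{Eq:member} is a polyhedron that is closed under increasing any coordinate. If it did not contain $R$, some $\lambda\in\orth$ would satisfy $\lambda\cdot R<\sum_w\frac{\kappa_w}2\min_{r\in\Pw_w}\lambda\cdot r$. After a small perturbation we may take all $\lambda_i>0$, and then Lemma~\ref{Lem:weights} contradicts \eqref{Eq:master}.

\subsection{The converse and its consequences}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $R\in\Rreg(0,k)$ and let $h$ be as in Lemma~\ref{Lem:h}. Choose
\begin{equation}
\label{Eq:choice}
z_w=\Big\lfloor\frac{L-w}{2}\Big\rfloor,\qquad
(G_w,\kappa_w)=\begin{cases}(A_\alpha,\,2k_\alpha)&\text{if }w=2\alpha-L,\\(\emptyset,\,0)&\text{if }L-w\text{ is odd.}\end{cases}
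\end{equation}
For $w=2\alpha-L$ we have $z_w=L-\alpha$ and $t_w=\alpha$, so \eqref{Eq:hyp} follows from \eqref{Eq:decA} and \eqref{Eq:privA}. Then \eqref{Eq:master} is \eqref{Eq:main}. By \eqref{Eq:member}, every $R\in\orth$ that satisfies \eqref{Eq:main} lies in $\Rsup(0,k)$. Theorem~\ref{Th:inner} shows that the three sets coincide.
\end{proof}

\begin{corollary}[Singleton bound for unequal erasure protection]
\label{Cor:singleton}
Suppose that a code on $L$ qudits of dimension $q$ encodes logical systems of dimensions $q^{k^{(1)}},\dots,q^{k^{(J)}}>1$, and that the $j$-th system can be recovered exactly after any $d_j-1$ erasures. Then $2(d_j-1)<L$ for all $j$, and
\[
\sum_{j=1}^J\frac{k^{(j)}}{L-2(d_j-1)}\le1 .
\]
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{Lem:h} uses only the recovery of each message separately. For an exact code it applies directly, with $h$ the von Neumann entropy divided by $\log q$ and with $R_i=1$. Give the $j$-th system the level $L-d_j+1$. Systems of the same level are merged, which preserves \eqref{Eq:decA} and \eqref{Eq:privA} by the chain rule. Now use \eqref{Eq:main} with $\lambda=(1,\dots,1)$, for which $f_w=L/w$.
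\end{proof}

\begin{example}
\label{Ex:harmonic}
Let $L$ be even, let $k_\alpha=2$ for all $\alpha>L/2$, and let all shares have size $R$. The messages of levels at most $\alpha$ have total rate $2\alpha-L$. Hence the ordinary quantum Singleton bound gives only $R\ge1$, at whichever level it is applied. By \eqref{Eq:headline}, the minimum is $R=1+\frac12+\dots+\frac1{L/2}$.
\end{example}

Lemma~\ref{Lem:nested} does not require centered windows. Two other choices give two further rate regions. The first is a multi-secret form of quantum ramp secret sharing \cite{cgl,ogawa}.

\begin{corollary}[Nested ramps]
\label{Cor:ramp}
Consider quantum secrets $j=1,\dots,J$, with rates $k^{(j)}$, references $A^{(j)}$, and integer thresholds $L-t^{(j)}\le z^{(j)}<t^{(j)}\le L$. Any $t^{(j)}$ shares must recover secret $j$ with vanishing error. The mutual information between $A^{(j)}$ and any $z^{(j)}$ shares, taken together with all the other references, must be $o(n)$. If the intervals $(z^{(j)},t^{(j)}]$ are nested, the rate region is
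\[
\orth+\sum_{j=1}^Jk^{(j)}\,\Pw_{t^{(j)}-z^{(j)}} .
\]
\end{corollary}
\begin{proof}
Extend the intervals to a full chain $(z_w,t_w]$, and let $G_w$ consist of the references whose interval has length $w$. Then \eqref{Eq:hyp} holds with $\kappa_w$ equal to twice their total rate, so \eqref{Eq:member} is the converse. To encode a secret with thresholds $z$ and $t$, let $w=t-z$ and take $\tau$ as in the proof of Theorem~\ref{Th:inner}. Append $t+z-L$ dummy shares of size $\tau$, use the level-$t$ code on $t+z$ shares, and discard the dummies. Any $z$ shares are independent of the secret, since the other $t$ recover it.
\end{proof}

\begin{corollary}[Free entanglement]
\label{Cor:EA}
Suppose that the encoder shares unlimited entanglement with the decoder, and allow $k_\alpha>0$ at all levels. Then the rate region is $\orth+\sum_{\alpha=1}^L(c_\alpha/2+k_\alpha)\Pw_\alpha$.
\end{corollary}
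\begin{proof}
Define $h$ as in Appendix~\ref{App:h}, but with every entropy conditioned on the decoder's half of the entanglement, which is independent of the message systems. Then \eqref{Eq:hyp} holds with $z_w=0$, $G_w=M_wA_w$ and $\kappa_w=c_w+2k_w$, and \eqref{Eq:member} is the converse. For achievability, teleport the quantum messages, protect all the classical bits as in Theorem~\ref{Th:inner}, and send each share by superdense coding.
\end{proof}

\section{Classical and Quantum Messages: Equal Shares}
\label{Sec:Hybrid}

We return to the model without entanglement and allow both kinds of message. Their windows are no longer nested. A classical message of level $\beta$ has the window $(0,\beta]$, which can overlap the window $(L-\alpha,\alpha]$ of a quantum message without containing it. We therefore follow the classical argument of \cite{albanese,ryh}, and use Lemma~\ref{Lem:nested} to strengthen each of its steps.

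\begin{theorem}
\label{Th:hybrid}
For every $L$, every $R\in\Rreg(c,k)$ satisfies
\begin{equation}
\label{Eq:hybrid}
\frac1L\sum_{i=1}^LR_i\ \ge\ \sum_{\alpha=1}^L\frac{c_\alpha}{\alpha}+\sum_{\alpha>L/2}\frac{k_\alpha}{2\alpha-L}.
\end{equation}
Superposition coding with equal shares attains equality.
\end{theorem}

\begin{proof}
Since $(1/w,\dots,1/w)\in\Pw_w$, achievability follows from Theorem~\ref{Th:inner}.

For the converse, let $h$ be as in Lemma~\ref{Lem:h}. Put $s_\alpha=k_\alpha/(2\alpha-L)$ for $\alpha>L/2$, and $s_\alpha=0$ otherwise. For $j\in[1:L]$ and a collection $Z$ of message systems, let $d(j|Z)$ be the average of $h(Q_i|Q_UZ)$ over all pairs $(i,U)$ with $i\notin U$ and $|U|=j-1$. It is nonincreasing in $j$ and in $Z$. By the chain rule, $\sum_{j\le\beta}d(j|Z)$ is the average of $h(Q_U|Z)$ over the sets of size $\beta$.

Let $\gamma>L/2$. Apply Lemma~\ref{Lem:nested} with the choice \eqref{Eq:choice}, with $\lambda=(1,\dots,1)$, $w=2\gamma-L$ and $Y=A_\gamma$. Every set of size $w$ is then admissible, and $\ell_i^{(w)}=f_w=L/w$. Averaging over $B$ and $E$ gives
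\begin{equation}
\label{Eq:sym}
d(L-\gamma+1|X)-d(\gamma|XA_{\le\gamma})\ \ge\ 2\sum_{\alpha\le\gamma}s_\alpha
\end{equation}
for every collection $X$ of message systems disjoint from $A_{\le\gamma}$.

Now define $e_\beta(j)=d(j|M_{\le\beta}A_{\le\beta})$ for $0\le\beta\le L$, and for $\beta\ge1$ put
\[
\Phi_\beta^-=\frac1\beta\sum_{j\le\beta}e_{\beta-1}(j),\qquad \Phi_\beta=\frac1\beta\sum_{j\le\beta}e_\beta(j).
\]
By Lemma~\ref{Lem:h},
\begin{equation}
\label{Eq:ends}
\Phi_1^-\le\frac1L\sum_iR_i,\qquad \Phi_\beta^--\Phi_\beta=\frac{c_\beta+2k_\beta}{\beta},\qquad \Phi_L\ge-\frac1L\sum_\alpha k_\alpha .
\end{equation}
The last bound holds because $L\Phi_L=h(Q_{[1:L]}A_{\le L}|M_{\le L})-h(A_{\le L}|M_{\le L})$, and the first term is nonnegative.

Next we claim that, for $1\le j<\beta\le L$,
\begin{equation}
\label{Eq:gain}
e_{\beta-1}(j)-e_{\beta-1}(\beta)\ \ge\ 2\sum_{\alpha\le\gamma}s_\alpha,\qquad\text{where }\gamma=\min(\beta-1,\,L-j).
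\end{equation}
If $\gamma\le L/2$, the right side is zero and the claim is monotonicity in $j$. Otherwise, let $X$ consist of $M_{\le\beta-1}$ and the $A_\alpha$ with $\gamma<\alpha\le\beta-1$. Since $j\le L-\gamma$, \eqref{Eq:privA} and the chain rule give $I(A_{\le\gamma};Q_UX)=0$ for $|U|=j$. Therefore
\[
e_{\beta-1}(j)=d(j|X)\ge d(L-\gamma+1|X),\qquad e_{\beta-1}(\beta)\le d(\gamma|XA_{\le\gamma}),
\]
and \eqref{Eq:gain} follows from \eqref{Eq:sym}.

Sum \eqref{Eq:gain} over $j<\beta$. A level $\alpha$ with $L/2<\alpha<\beta$ is counted for exactly the $L-\alpha$ values $j\le L-\alpha$. Hence, for $\beta\ge 2$,
\begin{equation}
\label{Eq:step}
\Phi_{\beta-1}-\Phi_\beta^-=\frac{1}{\beta(\beta-1)}\sum_{j<\beta}\big[e_{\beta-1}(j)-e_{\beta-1}(\beta)\big]\ \ge\ \frac{2}{\beta(\beta-1)}\sum_{\alpha<\beta}(L-\alpha)s_\alpha .
\end{equation}
Add \eqref{Eq:ends} and \eqref{Eq:step} over all $\beta$, and use $\sum_{\beta=\alpha+1}^L\frac1{\beta(\beta-1)}=\frac1\alpha-\frac1L$. This gives
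\[
\frac1L\sum_iR_i\ \ge\ \sum_\alpha\frac{c_\alpha}{\alpha}+\sum_{\alpha>L/2}s_\alpha\Big[\frac{2(2\alpha-L)}{\alpha}+2(L-\alpha)\Big(\frac1\alpha-\frac1L\Big)-\frac{2\alpha-L}{L}\Big].
\]
The bracket equals $2-1=1$, which proves \eqref{Eq:hybrid}.
\end{proof}

\section{Is Superposition Coding Always Optimal?}
\label{Sec:Unequal}

Theorems~\ref{Th:main} and~\ref{Th:hybrid} leave one case, namely both kinds of message with unequal shares. Here the answer depends on $L$.

\begin{theorem}
\label{Th:dichotomy}
The equality $\Rreg(c,k)=\Rsup(c,k)$ holds for all $(c,k)$ if and only if $L\le3$.
\end{theorem}

\begin{proof}
The converse for $L\le3$ is proved in Appendix~\ref{App:three}. Let $L\ge4$ and $m=L-1$. We construct a code whose only messages are at level $m$, and measure rates in units of $\log3$.

Choose nonzero $b_1,\dots,b_m\in\mathbb{F}_3$ with sum zero. This is possible with pairs $(1,-1)$ and at most one triple $(1,1,1)$. Let $\mathsf X$ and $\mathsf Z$ be the qutrit shift and phase operators. The operators $\mathsf X^{\otimes m}$ and $\mathsf Z^{b_1}\otimes\dots\otimes\mathsf Z^{b_m}$ commute, and have nine joint eigenspaces of dimension $3^{m-2}$. Every nontrivial Pauli operator on one qutrit fails to commute with at least one of the two. Hence each eigenspace is a code that corrects one erasure.

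Let a classical message of two trits select the eigenspace, and encode a quantum message of $m-2$ qutrits in it. The $m$ qutrits are the shares $Q_1,\dots,Q_m$, and $Q_L$ is a copy of the classical message. A decoder that holds $Q_1,\dots,Q_m$ measures the two operators, and thereby learns the classical message without disturbing the quantum one. Any other set of $m$ shares contains $Q_L$, so its decoder reads the classical message and then corrects the one erasure. Thus $R=(1,\dots,1,2)$ is achievable for $c_m=2$ and $k_m=L-3$.

On the other hand, every $r\in\Pw_{L-1}$ has $r([1:m])\ge1$. Every $r\in\Pw_{L-2}$ has $r([1:m])\ge\frac{L-1}{L-2}$, by averaging over the subsets of $[1:m]$ of size $L-2$. So every point of $\Rsup(c,k)$ satisfies
\[
\sum_{i=1}^{m}R_i\ \ge\ 2+\frac{(L-3)(L-1)}{L-2}=L-\frac1{L-2}>L-1 .
\]
The code above has $\sum_{i\le m}R_i=L-1$.
\end{proof}

\begin{remark}[Where the gain comes from]
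Storing classical information in the syndrome of a quantum code is the idea behind hybrid codes \cite{khb,glz}. In the code above it costs the first $m$ shares nothing, because every decoder that has to correct an erasure can read the syndrome from the last share. By Theorem~\ref{Th:hybrid}, no such device can lower the sum rate.
\end{remark}

\section{Conclusion}
\label{Sec:Conc}

We have determined the rate region of symmetrical multilevel diversity coding with quantum messages, for any number of shares of any sizes, and have shown that superposition coding attains it. With classical and quantum messages together, superposition coding attains the minimum sum rate for every $L$, and the whole region exactly when $L\le3$. All the converses for general $L$ come from one inequality for nested windows.

Two problems remain. The first is the classical--quantum region for unequal shares when $L\ge4$. The second is the multilevel region with a limited amount of entanglement, which lies between Theorem~\ref{Th:hybrid} and Corollary~\ref{Cor:EA}.

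\appendices

\section{Proof of Lemma~\ref{Lem:h}}
\label{App:h}

Take a sequence of codes that achieves $R$. Let $h_n$ be $1/n$ times the von Neumann entropy in the state of the shares and message systems after encoding. There are finitely many collections, and $h_n$ is bounded on each. So $h_n$ converges to some $h$ along a subsequence.

Property 1 follows from strong subadditivity \cite{lr} and the dimension bound on conditional entropy. Conditioning on classical messages is an average over their values. For each value, entropy is nonnegative, and the conditional entropy of $V$ given any other systems lies between minus and plus the entropy of $V$. This gives Property 2. The encoder does not act on the message systems, which gives Property 3.

Let $|U|\ge\alpha$. The decoder's output is within trace distance $o(1)$ of the ideal state. By data processing and the continuity of entropy \cite{winter}, we get $I(M_\alpha;Q_U)\ge c_\alpha$ and $I(A_\alpha;Q_U)\ge2k_\alpha$. Adding $Z$ cannot decrease these quantities. They also cannot exceed $h(M_\alpha)$ and $2h(A_\alpha)$, respectively. This proves \eqref{Eq:decM} and \eqref{Eq:decA}.

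Finally, let $|U|\le L-\alpha$, so that the complement $U^c$ has at least $\alpha$ elements. Weak monotonicity, which is equivalent to strong subadditivity, gives
\[
I(A_\alpha;Q_UZ)+I(A_\alpha;Q_{U^c})\le2h(A_\alpha)=2k_\alpha .
\]
The second term equals $2k_\alpha$, which proves \eqref{Eq:privA}.

\section{Proof of Lemma~\ref{Lem:weights}}
\label{App:weights}

For $f>0$ let
\[
\varphi(f)=\sum_i\min(\lambda_i,f)=\min_{0\le l\le L}\Big[lf+\sum_{i>l}\lambda_{(i)}\Big].
\]
The terms with $l\ge w$ are at least $wf$. Hence $\varphi(f)\ge wf$ if and only if $f\le f_w$, and $\varphi(f_w)=wf_w$. It follows that $f_w\le f_{w-1}$ and that $f_L=\min_i\lambda_i$.

Let $l$ attain the minimum in \eqref{Eq:f}. Put $r_i=1/(w-l)$ on the $L-l$ indices of smallest weight, and $r_i=0$ elsewhere. Every set of size $w$ contains at least $w-l$ of these indices, so $r\in\Pw_w$. Also $\lambda\cdot r=f_w$. This proves the first part.

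For the second part, put $p_w(i)=\min(\lambda_i/f_w,1)=\lambda_i/\ell_i^{(w)}$. Then $\sum_ip_w(i)=w$ and $\rho_i=p_{w-1}(i)/p_w(i)$. The bounds $\theta\le\rho_i\le1$ follow from $f_w\le f_{w-1}$ and the definition of $\ell_i^{(w)}$. Let $H=\{i:\lambda_i\ge f_w\}$, which is contained in $B$. For $i\in H$ we have $p_w(i)=1$, and for $i\notin H$ we have $\rho_i=\theta$. Therefore
\[
\sum_{i\in B}\rho_i=\sum_{i\in H}p_{w-1}(i)+\theta\,(w-|H|)=\sum_{i\in H}p_{w-1}(i)+\theta\sum_{i\notin H}p_w(i)=\sum_{i=1}^Lp_{w-1}(i)=w-1 .
\]
So the numbers $1-\rho_i$, $i\in B$, form a probability distribution. If $\lambda_i\ge f_{w-1}$, then $i\in B$ and $\rho_i=1$, so $i$ is never removed. Hence $B\setminus\{x\}$ is $(w-1)$-admissible.

\section{Proof of the Converse in Theorem~\ref{Th:dichotomy}}
\label{App:three}

The case $L=1$ is Theorem~\ref{Th:hybrid}. For $L=2$, the superposition region is given by $R_i\ge c_1$ and $R_1+R_2\ge2c_1+c_2+k_2$. The first bound follows from \eqref{Eq:decM}, and the second is \eqref{Eq:hybrid}.

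Let $L=3$, and put $m_1=c_1+k_2$, $m_2=c_2$ and $m_3=c_3+k_3$. By \eqref{Eq:sup}, $\Rsup(c,k)$ is the superposition region of classical SMDC with message rates $m_1,m_2,m_3$. By \cite{ryh}, this region is given by the following inequalities, for all orderings $(i,j,l)$ of $\{1,2,3\}$:
\begin{align}
R_i&\ge m_1,\label{Eq:t1}\\
R_i+R_j&\ge2m_1+m_2,\label{Eq:t2}\\
2R_i+R_j+R_l&\ge4m_1+2m_2+m_3,\label{Eq:t3}\\
R_1+R_2+R_3&\ge3m_1+\tfrac32m_2+m_3.\label{Eq:t4}
\end{align}
Inequality \eqref{Eq:t4} is \eqref{Eq:hybrid}. For the others we need four bounds, in which $M$ is any collection of classical messages:
\begin{align}
h(Q_i|M)&\ge k_2,\label{Eq:u1}\\
h(Q_iQ_j|M)&\ge2k_2,\label{Eq:u2}\\
I(Q_j;Q_l|Q_iM)&\ge2k_2,\label{Eq:u3}\\
h(Q_1Q_2Q_3|M)&\ge k_2+k_3.\label{Eq:u4}
\end{align}
By \eqref{Eq:decA} and \eqref{Eq:privA}, $I(A_2;Q_i|Q_jM)=2k_2$ for all $i\ne j$. Property 2 of Lemma~\ref{Lem:h} then gives \eqref{Eq:u1}. For \eqref{Eq:u2}, let $V=Q_iQ_jA_2$. Then
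\[
2h(V|M)\ge I(V;Q_l|M)\ge I(A_2;Q_l|Q_jM)=2k_2,
\]
while \eqref{Eq:decA} gives $h(Q_iQ_j|M)=k_2+h(V|M)$. For \eqref{Eq:u3}, note that $I(A_2;Q_j|Q_iQ_lM)=0$ by \eqref{Eq:decA}, so
\[
I(Q_j;Q_l|Q_iM)=I(Q_j;Q_lA_2|Q_iM)\ge I(Q_j;A_2|Q_iM)=2k_2 .
\]
Finally, \eqref{Eq:u4} follows from $I(A_2A_3;Q_1Q_2Q_3|M)=2k_2+2k_3$ and Property 2.

By \eqref{Eq:decM}, $R_i\ge c_1+h(Q_i|M_1)$, and \eqref{Eq:u1} gives \eqref{Eq:t1}. Adding two such bounds,
\begin{equation}
\label{Eq:pair}
R_i+R_j\ge2c_1+h(Q_iQ_j|M_1)=2c_1+c_2+h(Q_iQ_j|M_{\le2}),
\end{equation}
and \eqref{Eq:u2} gives \eqref{Eq:t2}. Adding \eqref{Eq:pair} for the pairs $(i,j)$ and $(i,l)$,
\begin{align*}
2R_i+R_j+R_l&\ge4c_1+2c_2+h(Q_1Q_2Q_3|M_{\le2})+h(Q_i|M_{\le2})+I(Q_j;Q_l|Q_iM_{\le2})\\
&\ge4c_1+2c_2+(c_3+k_2+k_3)+k_2+2k_2,
\end{align*}
where the last step uses \eqref{Eq:decM} for $M_3$, and then \eqref{Eq:u4}, \eqref{Eq:u1} and \eqref{Eq:u3}. This is \eqref{Eq:t3}.

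\end{document}
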